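\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cB}{\mathcal B}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Dynamical Localization and Its Breakdown\\ for Quantum Walks in Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quantum walk on $\Z$ with two coin states and i.i.d.\ position dependent coins. Joye and Merkli proved exponential dynamical localization for coins carrying random phases with a bounded density. We settle their model for every law of the phases: their estimate holds if and only if the law is carried neither by one point nor by two antipodal points. For general coins with a moment condition, we show that the estimate is equivalent to positivity of the Lyapunov exponent at all quasi-energies.

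For antipodal phases, and for a large class of real random coins, we find the behaviour that replaces it. The averaged eigenfunction correlator at distance $k$ is of exact order $k^{-2}$, whereas almost surely the correlator is $\exp(-|k|^{1/2+o(1)})$. The moment of order $p>1$ of the position, averaged over the disorder and over times up to $N$, is of exact order $(\log N)^{2p-2}$.
\end{abstract}

\section{Introduction}

A quantum walk (QW) on $\Z$ is a unitary dynamics in discrete time. At each step a $2\times2$ matrix, the coin, mixes two internal states, which are then shifted in opposite directions. If the coin is the same everywhere, the walker generally spreads at a positive speed. Joye and Merkli \cite{JM} showed that static random phases in the coins stop the spreading: the averaged transition amplitudes decay exponentially with the distance, uniformly in time. Their proof uses fractional moments, and requires the phases to have a bounded density whose support has non-empty interior.

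Singular laws were taken up afterwards. Ahlbrecht, Scholz and Werner \cite{ASW} used multiscale analysis to obtain decay faster than any power, for transfer matrices generating a non-compact, strongly irreducible group. For the related CMV matrices with i.i.d.\ coefficients, see Bucaj et al.\ \cite{Buc} and Zhu \cite{Zhu}. The latter proves exponential dynamical localization in expectation on compact arcs avoiding a finite exceptional set, where Furstenberg's hypotheses fail. Self-adjoint counterparts are found in \cite{JZ,GZ,MS}. These methods give no control near the exceptional quasi-energies. Such control is needed to describe a walker started at a single site, since its initial state is not confined to an arc.

Exceptional quasi-energies occur in natural models. Hamza and Stolz \cite{HS} found them for the unitary Anderson model with antipodal phases, and Obuse and Kawakami \cite{OK} for QW with random rotations as coins. The latter are expected to behave like the random hopping chain at zero energy. For that chain, Fisher's renormalization argument \cite{F} predicts averaged correlations of order $k^{-2}$ and typical ones of order $\e^{-c\sqrt k}$. Spreading over distances $(\log N)^2$ in time $N$ is predicted in \cite{BAK,Bag}. Rigorous asymptotics are known for the density of states \cite{KV} and for the Lyapunov exponent \cite{DSS}. The closest dynamical result is due to Markovi\'c and Schulz-Baldes \cite{MSB}. For the random hopping Hamiltonian on an interval whose length is tied to the time $N$, they bound the averaged $p$-th moment from below by a multiple of $(\log N)^{(p-1)/\alpha}$, for each $\alpha>1/2$.

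\medskip

In this paper we determine the behaviour of the model of \cite{JM} for every law of the phases. This rests on two results for more general coins. The first is that positivity of the Lyapunov exponent alone implies exponential dynamical localization, with no irreducibility hypothesis. The second gives matching upper and lower bounds for real coins, in infinite volume and with no spectral cutoff. To our knowledge, neither the inverse square law nor the exact order of the logarithmic transport had been proved for a model of this kind.

Some of our tools have precedents. Double resonances are excluded by the endpoint argument of Macera and Sodin \cite{MS}, which we use in a weighted form. The description of solutions near a critical point through the large oscillations of a random walk underlies \cite{F,KV,DSS}. Tunnelling between a maximum and a minimum of that walk is the transport mechanism of \cite{MSB}. The exact orders come from three further estimates: a growth bound uniform on the critical scale (Proposition \ref{growth}), a count of resonances on that scale (Proposition \ref{onescale}), and a lower bound on the Green's function (Lemma \ref{green}).

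\section{Setup and Main Results}

The Hilbert space is $\mathcal H=\C^2\otimes l^2(\Z)$. We write $\psi_k^\uparrow,\psi_k^\downarrow$ for the components of $\psi$ at the site $k$, $\Pi_k$ for the projection onto that site, and $X=\sum_k k\,\Pi_k$. Given i.i.d.\ coins $C_k\in U(2)$, one step of the walk is the unitary operator $U=U_\omega$ defined by
\begin{equation}\label{U}
(U\psi)^\uparrow_{k+1}=a_k\psi^\uparrow_k+b_k\psi_k^\downarrow,\qquad
(U\psi)^\downarrow_{k-1}=c_k\psi^\uparrow_k+d_k\psi_k^\downarrow,\qquad
C_k=\mat{a_k}{b_k}{c_k}{d_k}.
\end{equation}
Points of the unit circle are written $\e^{\ii E}$, with quasi-energy $E\in\T=\R/2\pi\Z$. For a Borel set $I\subset\T$, the eigenfunction correlator is
\[
Q(j,k;I)=\sup\big\{\|\Pi_jf(U)\Pi_k\|\ :\ f\text{ Borel},\ |f(\e^{\ii E})|\le\one_I(E)\big\},\qquad Q(j,k)=Q(j,k;\T).
\]
We say that \emph{exponential dynamical localization} (EDL) holds on $I$ if there are $c>0$ and $C<\infty$ such that
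\begin{equation}\label{edl}
\E\,Q(j,k;I)\le C\e^{-c|j-k|}\qquad\text{for all }j,k\in\Z.
\end{equation}
The conclusion of the main theorem of \cite{JM} is EDL on $\T$. We consider three classes of coins, of which the first contains the other two.

\medskip\noindent{\bf Assumptions:}

\noindent{\bf (M)} $\E|d_0|^{-\delta}<\infty$ for some $\delta>0$.

\noindent{\bf (P)} The coins are those of \cite{JM}, namely
\[
C_k=\mat{\e^{-\ii\omega_k^\uparrow}}00{\e^{-\ii\omega_k^\downarrow}}\mat t{-r}rt,\qquad r,t\in(0,1),\quad r^2+t^2=1,
\]
where all the phases $\omega_k^\uparrow,\omega_k^\downarrow$ are independent, with a common law $\mu$ on $\T$.

\noindent{\bf (R)} The coins are real and $|d_0|$ is bounded away from zero. The support of the law of $C_0$ contains two matrices with the same determinant and different lower left entries.

\medskip
{\bf Main result.} If $\mu$ is a point mass in (P), the motion is ballistic \cite[Lemma 2.1]{JM}. All other laws are covered by the following theorem.

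\begin{thm}[Arbitrary phase disorder]\label{main}
Assume {\rm(P)}, and that $\mu$ is not a point mass.

{\rm(i)} If the support of $\mu$ is not of the form $\{\omega_*,\omega_*+\pi\}$, then EDL holds on $\T$.

{\rm(ii)} If it is of this form, then $\E\,Q(k,0)$ is of exact order $k^{-2}$, and all the conclusions of Theorem \ref{real} hold.
\end{thm}

Let $\gamma(E)$ be the Lyapunov exponent, defined in (\ref{gamma}) below.

\begin{thm}[General coins]\label{general}
Assume {\rm(M)}. Then EDL holds on every compact set $I\subset\T$ on which $\gamma>0$. Moreover, EDL holds on $\T$ if and only if $\gamma(E)>0$ for all $E\in\T$.
\end{thm}

With $\|\cdot\|_2$ the Hilbert--Schmidt norm, let
\[
\mathcal X_p(n)=\sum_{k\in\Z}|k|^p\,\|\Pi_kU^n\Pi_0\|_2^2 .
\]
This is the $p$-th moment of $|X|$ at time $n$, summed over the two initial coin states at the origin.

\begin{thm}[Critical disorder]\label{real}
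Assume {\rm(R)}.

{\rm(i)} There are $c,C\in(0,\infty)$ such that for all $k\ne0$,
\begin{equation}\label{square}
\frac c{k^2}\le\E\Big[\sup_{n\ge0}\|\Pi_kU^n\Pi_0\|\Big]\le\E\,Q(k,0)\le\frac C{k^2}.
\end{equation}

{\rm(ii)} Almost surely, $Q(k,0)=\exp(-|k|^{1/2+o(1)})$ as $|k|\to\infty$.

{\rm(iii)} For each $p>0$ there are $c,C\in(0,\infty)$ such that for all $N\ge3$,
\[
cF_p(N)\le\frac1N\sum_{n=1}^N\E\,\mathcal X_p(n)\le\E\max_{1\le n\le N}\mathcal X_p(n)\le CF_p(N),\qquad
F_p(N)=\begin{cases}1,&p<1,\\ \log\log N,&p=1,\\ (\log N)^{2p-2},&p>1.\end{cases}
\]
\end{thm}

The Borel--Cantelli lemma, stationarity and the RAGE theorem for unitary operators (see \cite{HJS}) give the following consequence.

\begin{cor}
Assume {\rm(R)}, or {\rm(P)} with $\mu$ not a point mass. Almost surely, $U_\omega$ has pure point spectrum, and $\sup_{n\in\Z}\||X|^pU_\omega^n\psi\|<\infty$ for all $p>0$ and all finitely supported $\psi$.
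\end{cor}

\noindent{\bf Remarks:}\\
1) Under (R), almost every sample is dynamically localized, while the averaged moments of order $p\ge1$ are unbounded in time.\\
2) Assumption (R) covers rotations by a non-constant random angle in a compact subset of $(-\pi/2,\pi/2)$, even when the angle has a smooth density.\\
3) In the preprint version of \cite{ASW}, Furstenberg's hypotheses are required only for almost every quasi-energy. Under (R) they hold at all but four, see Section \ref{applyap}. So (\ref{square}) shows that a null set of quasi-energies cannot be disregarded.\\
4) We do not determine the decay of $Q$ for general complex coins when $\gamma$ has a zero.

\medskip
From now on $c$ and $C$ denote positive constants whose values may change from line to line.

\subsection{Structure of $U_\omega$}

Let
\[
R(E)=\mat{\cos E}{-\sin E}{\sin E}{\cos E},\qquad D(x)=\mat{\e^x}00{\e^{-x}},\qquad W=\frac1{\sqrt2}\mat1{-1}\ii\ii .
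\]

\begin{lem}\label{structure}
Assume {\rm(M)}. There are matrices $g_k=g(C_k)\in SL_2(\R)$ with $\|g_k\|\le2/|d_k|$, and numbers $\phi_k$ of modulus one with $\phi_0=1$, such that the vectors
\[
u_k=J_k\psi:=\phi_kW\begin{bmatrix}\psi_k^\uparrow\\ c_k\psi_k^\uparrow+d_k\psi_k^\downarrow\end{bmatrix}
\]
have the following properties.

{\rm(i)} If $E\in\C$ and a sequence $\psi$ solves $U\psi=\e^{\ii E}\psi$, then
\begin{equation}\label{rec}
u_{k+1}=T_k(E)u_k,\qquad T_k(E)=R(E)g_k .
\end{equation}

{\rm(ii)} If ${\rm Im}\,E<0$ and $\psi=\sum_{n\ge0}\e^{-\ii nE}U^n(|{\uparrow}\rangle\otimes|0\rangle)$, then (\ref{rec}) holds for $k\ne-1$, and
\begin{equation}\label{jump}
u_0=T_{-1}(E)u_{-1}+2^{-1/2}(1,\ii)^T\ne0 .
\end{equation}

{\rm(iii)} Under {\rm(P)} one may take $g_k=R(\omega_k^\uparrow/2)D(\artanh r)R(\omega_k^\downarrow/2)$. Under {\rm(R)}, with $\vartheta_k=\artanh c_k$, one may take $g_k=D(\vartheta_k)$ if $\det C_k=1$, and $g_k=R(\pi/2)D(\vartheta_k)$ if $\det C_k=-1$.
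\end{lem}

\begin{proof}
Put $z=\e^{\ii E}$ and $\Phi_k=(\psi_k^\uparrow,c_k\psi_k^\uparrow+d_k\psi_k^\downarrow)^T$. By (\ref U), the eigenvalue equation gives
\[
\Phi_{k+1}=\mat{z^{-1}}00z\,\frac1{d_k}\mat{\det C_k}{b_k}{-c_k}1\Phi_k .
\]
Since $b_k=-\bar c_k\det C_k$, the second factor is a phase times an element of $SU(1,1)$, of norm $(1+|c_k|)/|d_k|$. The phases do not depend on $z$ and are absorbed in the $\phi_k$. Conjugation by the unitary $W$ maps $SU(1,1)$ onto $SL_2(\R)$, and
\[
W\mat{z^{-1}}00zW^{-1}=R(E),\qquad W\frac1{\sqrt{1-x^2}}\mat1{-x}{-x}1W^{-1}=D(\artanh x).
\]
This proves (i) and (iii). In (ii) we have $U\psi=z(\psi-|{\uparrow}\rangle\otimes|0\rangle)$, which adds $(1,0)^T$ to $\Phi_0$. Finally ${\rm Re}\,\psi_0^\uparrow\ge1/2$, because ${\rm Re}\,(1-U/z)^{-1}\ge1/2$.
\end{proof}

Let $T(k,j;E)$ be the matrix taking $u_j$ to $u_k$ for the solutions of (\ref{rec}). For $E\in\C$,
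\begin{equation}\label{gamma}
\gamma(E)=\inf_{n\ge1}\frac1n\E\log\|T(n,0;E)\|=\lim_{n\to\infty}\frac1n\log\|T(n,0;E)\|\quad\text{a.s.}
\end{equation}
We shall often use that $\|T^{-1}\|=\|T\|$ for $2\times2$ matrices of determinant one.

\section{Proofs}

This section contains the tools common to all our results, and the proofs of Theorems \ref{main} and \ref{general}. Theorem \ref{real} is proved in Section \ref{seccrit}.

\subsection{Spectral measures}

Let $\mathsf P$ be the spectral resolution of $U$. Let $q(j,k;I)$ be the total variation on $I$, for the operator norm, of the matrix valued measure $J_j\mathsf P(\cdot)J_k^*$. Since $\|J_k\|\le\sqrt2$, we have $q(j,k;I)=q(k,j;I)\le8$. The components of $\Phi_k$ are the scalar products of $\psi$ with $|{\uparrow}\rangle\otimes|k\rangle$ and with $U^*(|{\downarrow}\rangle\otimes|k-1\rangle)$. Therefore
\begin{equation}\label{Qq}
Q(j,k;I)\le C\sum_{j'\in\{j,j+1\}}\ \sum_{k'\in\{k,k+1\}}q(j',k';I).
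\end{equation}
Under (R), the map $J_k$ has a uniformly bounded inverse on the site $k$, so that $Q(j,k;I)\le Cq(j,k;I)$.

\begin{lem}\label{transfer}
Suppose that $\|u_j\|\le\lambda_1\|u_{j_1}\|+\lambda_2\|u_{j_2}\|$ for all $E\in I$ and all solutions of (\ref{rec}), where $\lambda_1,\lambda_2\ge0$ and $j,j_1,j_2$ are fixed. Then for every $k$,
\[
q(j,k;I)\le\lambda_1q(j_1,k;I)+\lambda_2q(j_2,k;I).
\]
\end{lem}

\begin{proof}
Take a finite measure dominating all spectral measures of $U$. For $\varphi\in\mathcal H$, the densities of the measures $\Pi_j\mathsf P(\cdot)\varphi$, $j\in\Z$, form a solution of $U\psi=\e^{\ii E}\psi$ for almost every $E$. So the densities $G_{jk}$ of $J_j\mathsf P(\cdot)J_k^*$ satisfy $G_{j+1,k}=T_jG_{jk}$. Hence $\|G_{jk}\|\le\lambda_1\|G_{j_1k}\|+\lambda_2\|G_{j_2k}\|$ almost everywhere on $I$, and we integrate.
\end{proof}

\subsection{Resonant quasi-energies}

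Fix $m\ge1$ and $j\in\Z$. For real $E$, put $A=T(j+m,j;E)$, $B=T(j-m,j;E)$, $S=A^TA+B^TB$ and
\begin{equation}\label{Lambda}
\Lambda_j^m(E)=\frac{\det S}{\tr S}=\frac{2+\|AB^{-1}\|_2^2}{\|A\|_2^2+\|B\|_2^2}.
\end{equation}
This depends on $C_{j-m},\dots,C_{j+m-1}$ only. It lies between one half of the smallest eigenvalue of $S$ and that eigenvalue. Every solution thus obeys $\Lambda_j^m\|u_j\|^2\le\|u_{j+m}\|^2+\|u_{j-m}\|^2$. By Lemma \ref{transfer} and the symmetry of $q$,
\begin{equation}\label{nonres}
\max\{\Lambda_0^m,\Lambda_L^m\}\ge\Theta\ \text{ on }I\quad\Longrightarrow\quad q(0,L;I)\le C\Theta^{-1/2}.
\end{equation}

The next lemma bounds $\Lambda_j^m$ in terms of the growth of one vector, which is independent of the matrix applied to it.

\begin{lem}\label{onevector}
Let $v_A$ and $v_B$ be real unit vectors minimizing $\|Av\|$ and $\|Bv\|$ respectively. Then
\[
\Lambda_j^m\ge\tfrac1{10}\min\{\|Av_B\|,\|Bv_A\|\}^2 .
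\]
\end{lem}

\begin{proof}
By symmetry assume $\|B\|\ge\|A\|$. Write a real unit vector as $v=xv_B+yv_B^\perp$. The vectors $Bv_B$ and $Bv_B^\perp$ are orthogonal, so $\|Bv\|\ge|y|\|B\|\ge|y|\|A\|$. It follows that $|x|\|Av_B\|\le\|Av\|+\|Bv\|$ and $|y|\|Av_B\|\le\|Bv\|$. Adding these gives
\[
\|Av_B\|^2\le(\|Av\|+2\|Bv\|)^2\le5\langle v,Sv\rangle .\qedhere
\]
\end{proof}

For $w=w'=1$, the following argument is the one used in \cite{MS}.

\begin{lem}\label{endpoint}
Let $(\cB,N,w)$ and $(\cB',N',w')$ be independent and identically distributed, where $w\ge0$ and $\cB\subset I$ is a union of at most $N$ compact intervals of $\R$. Then
\[
\E\big[ww'\one(\cB\cap\cB'\ne\emptyset)\big]\le2\,\E[wN]\ \sup_{E\in I}\E\big[w\one(E\in\cB)\big].
\]
\end{lem}

\begin{proof}
If the two sets meet, the least point of their intersection is a left endpoint of a component of one set, and it belongs to the other. Condition on the triple containing the first set and sum over its left endpoints.
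\end{proof}

\subsection{Lyapunov exponent}

\begin{thm}\label{lyap}
{\rm(i)} Under {\rm(P)}, if the support of $\mu$ contains two points which are neither equal nor antipodal, then $\gamma>0$ on $\T$.

{\rm(ii)} Under {\rm(R)}, $\gamma(E)>0$ for all real $E\notin\frac\pi2\Z$.

{\rm(iii)} Under {\rm(M)}, let $E_0\in\R$ satisfy $\gamma(E_0)>0$. There are $\epsilon_0,\alpha,c,C>0$ such that for all $m\ge1$,
\begin{equation}\label{ld}
\P\big(\Lambda_0^m(E_0+\epsilon)\le\e^{\alpha m}\big)\le C\e^{-cm}\qquad\text{if }\ \epsilon=0\ \text{ or }\ \e^{-\alpha m}\le|\epsilon|\le\epsilon_0 .
\end{equation}
\end{thm}

We prove this in Section \ref{applyap}. Part (iii) allows the transfer matrices at $E_0$ to have a common invariant line.

\subsection{Proof of Theorems \ref{main} and \ref{general}}

Let $\gamma(E_0)>0$. By compactness, stationarity and (\ref{Qq}), the first assertion of Theorem \ref{general} follows if $\E\,q(0,L;[E_0-\epsilon_0,E_0+\epsilon_0])$ decays exponentially as $L\to\infty$. Put $m=\lfloor L/2\rfloor$ and split the interval into
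\[
I'=\{\e^{-\alpha m}\le|E-E_0|\le\epsilon_0\},\qquad I''=\{|E-E_0|<\e^{-\alpha m}\}.
\]

The sets $\cB_j=\{E\in I':\Lambda_j^m(E)\le\e^{\alpha m}\}$, $j=0,L$, are i.i.d. Each has at most $Cm$ components, because $\det S-\e^{\alpha m}\tr S$ is a trigonometric polynomial of degree at most $4m$. By Lemma \ref{endpoint} and (\ref{ld}), they meet with probability at most $Cm\e^{-cm}$. Now (\ref{nonres}) and $q\le8$ give $\E\,q(0,L;I')\le C\e^{-cL}$.

On $I''$ we use the shorter length $m'=\lfloor\delta m\rfloor$. By (\ref{ld}), (M) and Markov's inequality, outside an event of probability $C\e^{-cm'}$ we have
\[
\Lambda_0^{m'}(E_0)\ge\e^{\alpha m'},\qquad \prod_{|k|\le m'}\|g_k\|\le\e^{Cm'} .
\]
If $\delta$ is small and $L$ is large, then $\|T(\pm m',0;E)-T(\pm m',0;E_0)\|\le m'\e^{Cm'-\alpha m}\le1$ on $I''$. Every solution with $E\in I''$ then satisfies $(\e^{\alpha m'/2}-2)\|u_0\|\le\|u_{m'}\|+\|u_{-m'}\|$. Lemma \ref{transfer} gives $\E\,q(0,L;I'')\le C\e^{-cL}$.

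Conversely, suppose that (\ref{edl}) holds on $\T$ with rate $c$. Let ${\rm Im}\,E<0$ and let $u$ be as in Lemma \ref{structure}(ii). Then $\|u_L\|\le C(E)\,Q(L,0)$, so $\limsup_L L^{-1}\log\|u_L\|\le-c$ almost surely. Since $\|T(L,0;E)\|\ge\|u_0\|/\|u_L\|$ and $u_0\ne0$, we get $\gamma(E)\ge c$. The function $\gamma$ is an infimum of continuous functions, hence upper semicontinuous. So $\gamma\ge c$ on $\R$ as well. This proves Theorem \ref{general}.

Theorem \ref{main}(i) follows from Theorems \ref{general} and \ref{lyap}(i). In case (ii), the coins of $\e^{\ii\omega_*}U$ are real and take both values $\pm\left[\begin{smallmatrix}t&-r\\r&t\end{smallmatrix}\right]$. They satisfy (R), so Theorem \ref{real} applies. \qed

\section{Critical disorder}\label{seccrit}

We assume (R) throughout this section. Conjugating $U$ by $R(\pi/2)$ on $\C^2$ and by $k\mapsto-k$ on $l^2(\Z)$ gives the walk with coins $(\det C_{-k})C_{-k}$, which satisfy (R) again. It is therefore enough to estimate transitions from $0$ to $L>0$.

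\subsection{The random potential}

Fix $E_c\in\frac\pi2\Z$ and put $s_k=\e^{2\ii E_c}\det C_k\in\{-1,1\}$. Define signs $\chi_k$ and a potential $V_k$, $k\in\Z$, by
\[
\chi_0=1,\quad\chi_{k+1}=s_k\chi_k,\qquad V_0=0,\quad V_{k+1}=V_k+\chi_k\vartheta_k .
\]
By Lemma \ref{structure}(iii), $T_k(E_c+\epsilon)=R(\epsilon)R(\pi/2)^{j_k}D(\vartheta_k)$ with $(-1)^{j_k}=s_k$. The matrix $R(\pi/2)$ commutes with $R(\epsilon)$ and conjugates $D(x)$ to $D(-x)$. After multiplying each $u_k$, $k\ne0$, by a suitable power of $R(\pi/2)$, the recursion (\ref{rec}) becomes
\begin{equation}\label{recV}
u_{k+1}=R(\epsilon)D(V_{k+1}-V_k)u_k .
\end{equation}
This change affects neither $q$ nor $\Lambda_j^m$. We write $u_k=(u_k^+,u_k^-)^T$, denote the transfer matrices of (\ref{recV}) by $T(k,j)$, and regard $\Lambda_j^m$ as a function of $\epsilon$.

If $s_0=1$ almost surely and $\E\vartheta_0\ne0$, then $\gamma(E_c)=|\E\vartheta_0|>0$. In all other cases we call $E_c$ \emph{critical}. Adding $\pi/2$ to $E_c$ reverses $s_0$, so critical points exist. By Theorems \ref{general} and \ref{lyap}(ii),
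\begin{equation}\label{away}
\text{EDL holds on every compact set containing no critical point.}
\end{equation}

Let $E_c$ be critical from now on. The two halves $(V_k)_{k\ge0}$ and $(V_{-k})_{k\ge0}$ are independent. If $V^j$ is the potential built from the coins translated by $j$, then
\begin{equation}\label{shift}
V_{j+k}-V_j=\chi_jV^j_k,\qquad k\in\Z.
\end{equation}
Let $Z=(Z_k)_{k\ge0}$ stand for any of the four processes $\pm V_k$, $\pm V_{-k}$, and let $\mathcal F_k$ be generated by the first $k$ coins that it crosses. By (\ref{shift}), after a stopping time $Z$ continues as an independent copy of itself, up to a sign known at that time. The following facts are proved in Section \ref{appwalk}.

\begin{lem}\label{walk}
{\rm(i)} There are $\kappa<\infty$ and an $(\mathcal F_k)$-martingale $M$ with $M_0=0$ such that $|Z_k-M_k|$ and the increments of $Z$ and $M$ are bounded by $\kappa$. The process $n^{-1/2}Z_{\lfloor n\,\cdot\rfloor}$ converges in law to a non-degenerate Brownian motion.

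{\rm(ii)} For an integer $h\ge1$, let $\tau=h^2\wedge\min\{k:|Z_k|>h\}$. Then for $x\ge0$,
\[
\P\big(\min_{k\le\tau}Z_k\ge-x\big)\le C(1+x)/h .
\]

{\rm(iii)} For each $\theta>0$ there are $c,C>0$ such that for all large $n$,
\begin{equation}\label{meander}
\P\Big(\sum_{k=0}^n\e^{-2Z_k}\le C,\quad Z_n\ge2\theta\sqrt n,\quad\max_{k\le n}Z_k\le3\theta\sqrt n\Big)\ge\frac c{\sqrt n}.
\end{equation}
\end{lem}

We call \emph{scales} the integers $h=2^ih_0$, $i\ge0$, where the integer $h_0$ is large enough for the estimates below. The sets
\[
I_h=\{\epsilon\in\R:\ \e^{-8h}\le|\epsilon|\le\e^{-4h}\}
\]
cover a punctured neighbourhood of $0$. No constant below depends on the scale.

\subsection{A priori bound near a critical point}

Fix a scale $h$. Let $\tau^\pm$ be the stopping time of Lemma \ref{walk}(ii) for $(V_{\pm k})_{k\ge0}$, and put
\[
w_0=\e^{-\max V}+\e^{\min V},
\]
with both extrema taken over $[-\tau^-,\tau^+]$. Define $w_j$ in the same way from $V^j$. Lemma \ref{walk}(ii) and the independence of the two halves of $V$ give
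\begin{equation}\label{weight}
\P(w_0\ge2\e^{-x})\le C(1+x)^2h^{-2}\quad(x\ge0),\qquad\E w_0\le Ch^{-2}.
\end{equation}

\begin{lem}\label{apriori}
For complex $|\epsilon|\le\e^{-3h}$ and $-\tau^-\le k\le\tau^+$, we have $\|T(k,0)\|\le\e^{2h}$. Moreover,
\begin{equation}\label{ww}
Q\big(L,0;\{|E-E_c|\le\e^{-4h}\}\big)\le Cw_0w_L .
\end{equation}
\end{lem}

\begin{proof}
The matrix $D(-V_k)T(k,0)$ is a product of at most $h^2$ factors $D(-V_j)R(\pm\epsilon)D(V_j)$ with $|V_j|\le h+\kappa$. Each factor is within $C\e^{-h}$ of the identity, so the product is within $1/4$ of the identity. This gives the first claim. It also gives $|u_0^\pm|\le\e^{\mp V_k}\|u_k\|+\|u_0\|/4$ for every solution. Taking points $j_1$ and $j_2$ where $V$ is maximal and minimal, we obtain
\[
\|u_0\|\le2\e^{-\max V}\|u_{j_1}\|+2\e^{\min V}\|u_{j_2}\| .
\]
The same holds around $L$. Apply Lemma \ref{transfer} in each argument of $q$.
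\end{proof}

\subsection{Growth of solutions}

\begin{prop}\label{growth}
For every scale $h$, every $\epsilon\in I_h$, every real unit vector $v$ and every $n\ge0$,
\[
\P\big(\|T(\pm n,0)v\|\le\e^{cn/h}\big)\le C\e^{-cn/h^2}.
\]
The same holds with $V$ replaced by $-V$.
\end{prop}

\begin{proof}
We may assume $n\ge h^2$. For a solution of (\ref{recV}), the vectors $R(-\epsilon)u_{-k}$ obey a recursion of the same form, with $V_{-k}$ and $-\epsilon$ in place of $V_k$ and $\epsilon$. Conjugation by ${\rm diag}(1,-1)$ reverses $\epsilon$. So it suffices to treat
\[
u_{k+1}=R(\epsilon)D(Z_{k+1}-Z_k)u_k,\qquad u_0=v,\qquad\epsilon>0 .
\]

We follow one coordinate at a time, indexed by a sign $\sigma_k$. Choose $\sigma_0$ with $|u_0^{\sigma_0}|\ge2^{-1/2}$. Put $\sigma_{k+1}=-\sigma_k$ if $|u_{k+1}^{-\sigma_k}|>\e^h|u_{k+1}^{\sigma_k}|$, and call this a \emph{switch} at time $k+1$. Otherwise put $\sigma_{k+1}=\sigma_k$. The sign $\sigma_k$ is $\mathcal F_k$-measurable. Let
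\[
y_k=\sigma_ku_k^{-\sigma_k}/u_k^{\sigma_k},\qquad\Delta_k=\sigma_k(Z_{k+1}-Z_k),\qquad\tilde y_k=\e^{-2\Delta_k}y_k .
\]
By construction $|y_k|\le\e^h$, so $|\epsilon\tilde y_k|\le C\e^{-3h}$. For either value of $\sigma_k$,
\begin{equation}\label{step1}
u_{k+1}^{\sigma_k}=\e^{\Delta_k}u_k^{\sigma_k}(\cos\epsilon-\tilde y_k\sin\epsilon).
\end{equation}
If there is no switch at time $k+1$, then also
\begin{equation}\label{step2}
y_{k+1}=\tan(\epsilon+\arctan\tilde y_k)\ge\tilde y_k+\epsilon .
\end{equation}

Let $\Sigma_n$ be the number of switches up to time $n$. Each switch multiplies the modulus of the followed coordinate by at least $\e^h$. Between switches the sum of the $\Delta_k$ telescopes. Hence $\sum_{k<n}\Delta_k$ differs by at most $2\kappa(\Sigma_n+1)$ from the martingale $\widetilde M_n=\sum_{k<n}\sigma_k(M_{k+1}-M_k)$. By (\ref{step1}), for $h_0\ge4\kappa$,
\begin{equation}\label{loggrowth}
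\log\|u_n\|\ge\tfrac h2\Sigma_n+\widetilde M_n-C-Cn\e^{-3h}.
\end{equation}

We next show that switches are frequent. Suppose that $\sigma_k=\sigma$ for $i\le k\le l$. By (\ref{step2}), the sequence $y_k\e^{2\sigma Z_k}$ increases by at least $\epsilon\e^{2\sigma Z_{k+1}}$ at each step. So for $i<j\le l$,
\[
\e^{-8h}\e^{2\sigma Z_j}\le\e^h\big(\e^{2\sigma Z_i}+\e^{2\sigma Z_l}\big),
\]
and therefore $\sigma Z_j<\max\{\sigma Z_i,\sigma Z_l\}+5h$. Consequently a switch occurs in $(i,l]$ whenever
\[
\max_{[i,l]}Z>\max\{Z_i,Z_l\}+5h\quad\text{and}\quad\min_{[i,l]}Z<\min\{Z_i,Z_l\}-5h .
\]
This event is invariant under $Z\mapsto-Z$, so it depends only on the coins crossed between $i$ and $l$. On consecutive intervals of length $h^2$ these events are independent. By Lemma \ref{walk}(i), each has probability at least some $p_0>0$ independent of $h$.

By the inequalities of Hoeffding and Azuma, outside an event of probability $C\e^{-cn/h^2}$ we have $\Sigma_n\ge p_0n/(4h^2)$ and $\widetilde M_n\ge-p_0n/(16h)$. Since $n\ge h^2$ and $h_0$ is large, (\ref{loggrowth}) then gives $\log\|u_n\|>p_0n/(32h)$.
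\end{proof}

\subsection{Decay at one scale}

\begin{prop}\label{onescale}
There is $K_0\ge8$ such that for every scale $h$ and every $L$ with $K:=L/h^2\ge K_0$,
\begin{align}
\P\big(Q(L,0;E_c+I_h)>C\e^{-cL/h}\big)&\le C\e^{-cK},\label{scaleP}\\
\E\,Q(L,0;E_c+I_h)&\le Ch^{-4}\e^{-cK}.\label{scaleE}
\end{align}
\end{prop}

\begin{proof}
Let $m=\lfloor L/2\rfloor$, and let $A,B,S$ be as in (\ref{Lambda}) with $j=0$. Let $\mathcal G$ be generated by the coins crossed on the two sides up to the stopping times $\tau^+$ and $\tau^-$. The weight $w_0$ is $\mathcal G$-measurable.

\smallskip
\emph{Step 1: a fixed quasi-energy.} We claim that there is $\alpha\in(0,1]$ such that, with $\Theta=\e^{\alpha Kh}$,
\begin{equation}\label{fixed}
\P\big(\Lambda_0^m(\epsilon)\le\Theta+1\ \big|\ \mathcal G\big)\le C\e^{-cK},\qquad\epsilon\in I_h .
\end{equation}
Condition on $\mathcal G$ and on all coins to the left of $0$. This fixes the vector $T(\tau^+,0)v_B$, whose norm is at least $\e^{-2h}$ by Lemma \ref{apriori}. Apply Proposition \ref{growth} to the remaining $m-\tau^+\ge L/4$ steps. We get $\|Av_B\|\ge\e^{-2h+cKh/4}$, except with conditional probability $C\e^{-cK/4}$. The same argument applies to $\|Bv_A\|$. For large $K_0$, Lemma \ref{onevector} gives (\ref{fixed}).

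\smallskip
\emph{Step 2: counting resonances.} The function $F(\epsilon)=\det S-\Theta\tr S$ is entire. Its degree as a trigonometric polynomial is of order $L$, which is too large for a sharp bound. We approximate it on $I_h$ by a polynomial whose degree is of order $K$ on average.

Iterate the stopping rule defining $\tau^+$ to cut the positive half-line into blocks, and do the same on the negative half-line. On each side the block lengths are i.i.d.\ and at most $h^2$. Their mean is at least $ch^2$ by Lemma \ref{walk}(i). Let $\nu$ be the number of blocks needed to cover $[-m,m]$. Wald's identity gives $\E[\nu\,|\,\mathcal G]\le CK$.

Applying Lemma \ref{apriori} in each block, we get $\|A\|,\|B\|\le\e^{2h\nu}$ on the complex disc $|\epsilon|\le\e^{-3h}$. Hence $|F|\le C\e^{(8\nu+K)h}$ on that disc. Let $P$ be the Taylor polynomial of $F$ at $0$ of degree $8\nu+\lceil K\rceil$. Cauchy's estimates give
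\[
|F-P|\le C\e^{-h}\le1\qquad\text{for }|\epsilon|\le\e^{-4h}.
\]
Put $\cB_0=\{\epsilon\in I_h:P(\epsilon)\le1\}$. Since $\tr S\ge4$ for real $\epsilon$,
\begin{equation}\label{sandwich}
\{\epsilon\in I_h:\Lambda_0^m\le\Theta\}\ \subset\ \cB_0\ \subset\ \{\epsilon\in I_h:\Lambda_0^m\le\Theta+1\}.
\end{equation}
The set $\cB_0$ has at most $N_0=8\nu+\lceil K\rceil+2$ components.

\smallskip
\emph{Step 3: conclusion.} The triple $(\cB_0,N_0,w_0)$ depends only on $C_{-m},\dots,C_{m-1}$. It is therefore independent of its translate $(\cB_L,N_L,w_L)$. Conditioning on $\mathcal G$ and using (\ref{weight}), (\ref{fixed}) and (\ref{sandwich}), we find
\[
\E[w_0N_0]\le CKh^{-2},\qquad\E[w_0\one(\epsilon\in\cB_0)]\le Ch^{-2}\e^{-cK}.
\]
Let $\mathcal R=\{\cB_0\cap\cB_L\ne\emptyset\}$. Lemma \ref{endpoint}, used without and with the weights, gives
\[
\P(\mathcal R)\le CK\e^{-cK},\qquad\E[w_0w_L\one_{\mathcal R}]\le CKh^{-4}\e^{-cK}.
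\]
Outside $\mathcal R$, (\ref{nonres}) and (\ref{sandwich}) bound the correlator by $C\e^{-\alpha Kh/2}$. This proves (\ref{scaleP}). On $\mathcal R$ we use (\ref{ww}). Since $\e^{-\alpha Kh/2}\le\e^{-\alpha(K+h)/4}\le Ch^{-4}\e^{-cK}$, we obtain (\ref{scaleE}).
\end{proof}

\subsection{Lower bound on the Green's function}

The next estimate is deterministic.

\begin{lem}\label{green}
Let $l\le0<L<l'$, $\mathsf A=\sum_{j=l}^L\e^{2V_j}$ and $\mathsf B=\sum_{j=0}^{l'}\e^{-2V_j}$. If $\lambda>0$ and $\lambda^2\mathsf A\mathsf B\le1/2$, then
\begin{equation}\label{greenbound}
\lambda\sum_{n\ge0}\e^{-\lambda n}\|\Pi_LU^n\Pi_0\|\ \ge\ \frac{c\,\lambda\e^{-V_L}}{1+(\lambda\mathsf A+\e^{2V_l}/\lambda)(\lambda\mathsf B+\e^{-2V_{l'}}/\lambda)} .
\end{equation}
\end{lem}

\begin{proof}
Put $\mathsf A_0=\sum_{j=1}^L\e^{2V_j}$ and $\mathsf B_0=\sum_{j=1}^L\e^{-2V_j}$. By the Cauchy--Schwarz inequality, $\lambda^2L^2\le\lambda^2\mathsf A_0\mathsf B_0\le1/2$. Let $\eta=\artanh\lambda\ge\lambda$, so that $(\cosh\eta)^L\le2$. Take $u$ from Lemma \ref{structure}(ii) with $E=E_c-\ii\eta$. The left side of (\ref{greenbound}) is at least $\lambda\|u_L\|/\sqrt2$.

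The real numbers $x_k={\rm Re}\,u_k^+$ and $y_k={\rm Im}\,u_k^-$ tend to zero as $k\to\pm\infty$. For $k\ne-1$ they satisfy
\begin{equation}\label{hyp}
\begin{bmatrix}x_{k+1}\\y_{k+1}\end{bmatrix}=\cosh\eta\mat1{-\lambda}{-\lambda}1D(V_{k+1}-V_k)\begin{bmatrix}x_k\\y_k\end{bmatrix}.
\end{equation}
Denote the right side for $k=-1$ by $(x_0',y_0')^T$. By (\ref{jump}), $(x_0,y_0)=(x_0',y_0')+2^{-1/2}(1,1)$.

The product $xy$ is preserved by $D$. The other factor in (\ref{hyp}) multiplies $x\pm y$ by $\e^{\mp\eta}$, so it strictly decreases $xy$ on non-zero vectors. Thus $x_0'y_0'\le0$, which forces $(x_0,y_0)\ne0$. It follows that $x_ky_k>0$ for all $k\ge0$. On the left, including at $(x_0',y_0')$, either all the vectors vanish or all the products are negative.

For $k\ge0$ put $\xi_k=(\cosh\eta)^k\e^{-V_k}|x_k|$ and $\zeta_k=(\cosh\eta)^k\e^{V_k}|y_k|$. Inverting (\ref{hyp}) gives
\begin{equation}\label{back}
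\xi_{k-1}=\xi_k+\lambda\e^{-2V_k}\zeta_k,\qquad\zeta_{k-1}=\zeta_k+\lambda\e^{2V_k}\xi_k .
\end{equation}
As $\lambda<1$, the ratios $\rho_k=\xi_k/\zeta_k$ satisfy $\rho_{k-1}\le\min\{\rho_k+\lambda\e^{-2V_k},\,\e^{-2V_k}/\lambda\}$. Iterating from $l'$, we get
\begin{equation}\label{ratioR}
\rho_L+\lambda\mathsf B_0\le\lambda\mathsf B+\e^{-2V_{l'}}/\lambda .
\end{equation}
On the left put $\rho_k'=\e^{2V_k}|y_k/x_k|$ for $k<0$ and $\rho'_0=|y_0'/x_0'|$, or $\rho_k'=0$ if the vectors vanish. In the same way (\ref{hyp}) gives $\rho_k'\le\min\{\rho_{k-1}'+\lambda\e^{2V_k},\,\e^{2V_k}/\lambda\}$, whence
\begin{equation}\label{ratioL}
\rho_0'+\lambda\mathsf A_0\le\lambda\mathsf A+\e^{2V_l}/\lambda .
\end{equation}

Since $y_0'+\rho_0'x_0'=0$, the jump at the origin yields $\zeta_0+\rho_0'\xi_0\ge2^{-1/2}$. By (\ref{back}), $\xi_k$ and $\zeta_k$ decrease in $k$, so $\zeta_0\le\zeta_L+\lambda\mathsf A_0\xi_0$ and $\xi_0\le\xi_L+\lambda\mathsf B_0\zeta_0$. Using $\lambda^2\mathsf A_0\mathsf B_0\le1/2$, we deduce
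\[
\zeta_0\le2\zeta_L(1+\lambda\mathsf A_0\rho_L),\qquad\xi_0\le2\zeta_L(\rho_L+\lambda\mathsf B_0).
\]
Therefore
\[
2^{-1/2}\le2\zeta_L\big[1+(\rho_0'+\lambda\mathsf A_0)(\rho_L+\lambda\mathsf B_0)\big].
\]
The lemma follows from (\ref{ratioR}), (\ref{ratioL}) and $\|u_L\|\ge|y_L|\ge\e^{-V_L}\zeta_L/2$.
\end{proof}

We apply this when $V$ has a peak at $0$ and a trough at $L$.

\begin{prop}\label{tunnel}
There is $\Gamma<\infty$ such that for every large $L$ there is an event $\mathcal E_L$ with $\P(\mathcal E_L)\ge cL^{-2}$ on which, with $m=\lfloor(L-1)/2\rfloor$,
\begin{equation}\label{sums}
\sum_{j=-m}^L\e^{2V_j}\le\Gamma,\qquad\sum_{j=0}^{L+m}\e^{-2(V_j-V_L)}\le\Gamma,
\end{equation}
and
\begin{equation}\label{arrive}
\max_{0\le n\le\exp(C\sqrt L)}\|\Pi_LU^n\Pi_0\|\ge c .
\end{equation}
\end{prop}

\begin{proof}
Let $\varsigma=\chi_L$ if $s_0$ is deterministic, and $\varsigma=1$ otherwise. Consider the event in (\ref{meander}) with $n=m$ for four processes: for $-V_k$ and $\varsigma V^L_{-k}$ with $\theta=1$, and for $-V_{-k}$ and $\varsigma V_k^L$ with $\theta=4$. These four events involve disjoint sets of coins, and none involves $C_m$. Given all the other coins, the event $\{\chi_L=\varsigma\}$ has probability at least $c$. Let $\mathcal E_L$ be the intersection of these five events. Then $\P(\mathcal E_L)\ge cm^{-2}$.

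On $\mathcal E_L$ we have $\varsigma V_k^L=V_{L+k}-V_L$. Since $L-2m\le2$,
\[
4\sqrt m-2\kappa\le-V_L\le6\sqrt m+2\kappa .
\]
It follows that $V_j\le-\sqrt m+2\kappa$ on $[L-m,L]$, and that $V_j-V_L\ge\sqrt m-2\kappa$ on $[0,m]$. Together with the bounds on the sums in (\ref{meander}), this gives (\ref{sums}). For large $L$ we also have $V_{-m}\le-8\sqrt m\le V_L$ and $V_{L+m}\ge V_L+8\sqrt m\ge0$.

Apply Lemma \ref{green} with $l=-m$, $l'=L+m$ and $\lambda=\e^{V_L}/(2\Gamma)$. The two brackets in (\ref{greenbound}) are at most $C\e^{V_L}$ and $C\e^{-V_L}$, so the right side is at least a positive constant. For $C$ large, the terms with $n>C/\lambda$ contribute at most half of that constant to the left side. This gives (\ref{arrive}).
\end{proof}

\subsection{Proof of Theorem \ref{real}}

For a scale $H$, let $\mathcal C_H$ be the set of quasi-energies within $\e^{-4H}$ of a critical point. If $K_0H^2\le L$, then (\ref{away}) and (\ref{scaleE}) give
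\begin{equation}\label{sumscales}
\E\,Q(L,0;\T\setminus\mathcal C_H)\le C\e^{-cL}+\frac C{L^2}\sum_{h<H}\Big(\frac L{h^2}\Big)^2\e^{-cL/h^2}\le\frac C{L^2}\,\e^{-c'L/H^2},
\end{equation}
because the numbers $L/h^2$ form a geometric sequence.

\medskip
\emph{Proof of (i).} For large $L$, let $H$ be the largest scale with $K_0H^2\le L$. At this scale $w_0$ and $w_L$ are independent. By (\ref{weight}) and (\ref{ww}), $\E\,Q(L,0;\mathcal C_H)\le CH^{-4}\le CL^{-2}$. With (\ref{sumscales}) this is the upper bound. The lower bound follows from Proposition \ref{tunnel}. For bounded $L$, use $Q\le1$ and $\|\Pi_LU^L\Pi_0\|\ge|a_0\cdots a_{L-1}|>0$.

\medskip
\emph{Proof of (ii).} Fix a small $\delta>0$, and let $H$ be the largest scale not exceeding $L^{1/2-\delta}$. By (\ref{away}), (\ref{scaleP}) and the Borel--Cantelli lemma, almost surely $Q(L,0;\T\setminus\mathcal C_H)\le\e^{-c\sqrt L}$ for all large $L$. By (\ref{weight}), the weight $w_0$ at scale $h$ exceeds $2\exp(-h^{1-\delta})$ with probability at most $Ch^{-2\delta}$, which is summable over the scales. Since $w_L\le2$, (\ref{ww}) gives $Q(L,0;\mathcal C_H)\le C\exp(-H^{1-\delta})$ for all large $L$, almost surely.

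In the other direction, Azuma's inequality shows that almost surely $\max_{0\le j\le L+1}|V_j|\le L^{(1+\delta)/2}$ for all large $L$. Apply Lemma \ref{green} with $l=0$, $l'=L+1$ and $\lambda=\exp(-L^{1/2+\delta})$. The left side of (\ref{greenbound}) is at most $2Q(L,0)$, and the right side is at least $c\lambda^5$. Letting $\delta\to0$ along a sequence proves (ii).

\medskip
\emph{Upper bound in (iii).} Let $H$ be the smallest scale with $\e^{-4H}\le N^{-p-2}$, so that $H\le C\log N$. For $1\le n\le N$, let $n'\in\{0,1,2,3\}$ be the remainder of $n$ modulo $4$. Critical points satisfy $\e^{4\ii E_c}=1$, so $|\e^{\ii nE}-\e^{\ii n'E}|\le N^{-p-1}$ on $\mathcal C_H$. For $|k|\ge4$ we have $\Pi_kU^{n'}\Pi_0=0$, and therefore
\[
\|\Pi_kU^n\Pi_0\|\le2Q(k,0;\T\setminus\mathcal C_H)+N^{-p-1}.
\]
The left side is at most one, and it vanishes for $|k|>N$. Using (\ref{sumscales}) for $|k|\ge K_0H^2$ and (\ref{square}) for smaller $|k|$, we obtain
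\[
\E\max_{1\le n\le N}\mathcal X_p(n)\le C+C\sum_{k\ge1}k^{p-2}\e^{-ck/H^2}\le CF_p(N).
\]

\emph{Lower bound in (iii).} At odd times the walker is not at the origin, so $\mathcal X_p(n)\ge2$. This settles the case of bounded $N$. For large $N$, let $\ell$ be an integer with $\ell_0\le\ell\le c(\log N)^2$, where $\ell_0$ is large and $c$ is small.

For $i\in[0,\ell]$ and $j\in[10\ell,11\ell]$, let $\mathcal E_{ij}$ be the event $\mathcal E_{j-i}$ for the coins translated by $i$. By (\ref{shift}) and (\ref{sums}), on $\mathcal E_{ij}$ we have
\[
\Gamma\e^{2\chi_iV_i}\ge\sum_{k=0}^{\ell}\e^{2\chi_iV_k},\qquad\Gamma\e^{-2\chi_iV_j}\ge\sum_{k=10\ell}^{11\ell}\e^{-2\chi_iV_k}.
\]
For each value of the sign $\chi_i$, at most $\Gamma$ indices $i$ and at most $\Gamma$ indices $j$ can satisfy these inequalities. So at most $2\Gamma^2$ of the events occur at once. Their probabilities add up to at least $c$. Hence their union has probability bounded below, uniformly in $\ell$.

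Let $f(k)=\max\{0,1-|k|/(2\ell)\}$ and $\mathsf d(n)=\|U^{-n}f(X)U^n-f(X)\|_2$. We have $f(i)-f(j)\ge1/2$ for the indices above. On the union, (\ref{arrive}) therefore gives a time $n_0\le N/2$ with $\mathsf d(n_0)\ge c$. The triangle inequality gives $\mathsf d(n_0)\le\mathsf d(n)+\mathsf d(n+n_0)$ for every $n$. So $N^{-1}\sum_{n=1}^N\mathsf d(n)^2\ge c$ on the union. Put $\pi_N(k)=N^{-1}\sum_{n=1}^N\E\|\Pi_kU^n\Pi_0\|_2^2$. By stationarity,
\[
c\le\frac1N\sum_{n=1}^N\E\,\mathsf d(n)^2=\sum_k\pi_N(k)\sum_j|f(j+k)-f(j)|^2\le C\sum_k\pi_N(k)\min\{k^2/\ell,\ell\}.
\]
By (\ref{square}), $\pi_N(k)\le Ck^{-2}$, so the terms with $|k|<\delta\ell$ contribute at most $C\delta$. For a small fixed $\delta$ we conclude that $\sum_{|k|\ge\delta\ell}\pi_N(k)\ge c/\ell$. Multiply by $\ell^{p-1}$ and sum over $\ell$. Since $\sum_{1\le\ell\le|k|/\delta}\ell^{p-1}\le C|k|^p$, we get
\[
\sum_k|k|^p\pi_N(k)\ge c\sum_{\ell_0\le\ell\le c(\log N)^2}\ell^{p-2}\ge cF_p(N).
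\]
This completes the proof of Theorem \ref{real}. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{walk}}\label{appwalk}

(i) Take first $Z_k=V_k$. Put $\beta=\E\vartheta_0/(1-\E s_0)$, or $\beta=0$ if $s_0=1$ almost surely. The process $M_k=V_k+\beta(\chi_k-1)$ has increments $\chi_kY_k$, where $Y_k=\vartheta_k+\beta(s_k-1)$. The $Y_k$ are i.i.d.\ and bounded. They are centered because $E_c$ is critical, and non-constant by (R). So $M$ is a martingale with bounded increments and constant positive conditional variance, and the martingale invariance principle applies. The process $V_{-k}$ has the same form, with $\vartheta$ replaced by $-s\vartheta$.

\smallskip
(ii) For $x,y\ge0$, let $\varrho$ be the exit time of $Z$ from $[-x,y]$. Optional stopping, applied to $M$ and to $(M_k+x+2\kappa)(y+2\kappa-M_k)+k\,\E Y_0^2$, gives
\begin{equation}\label{ruin}
\frac{x-\kappa}{x+y+\kappa}\le\P(Z_\varrho>y)\le\frac{x+2\kappa}{x+y+\kappa},\qquad\E\varrho\le C(1+x)(1+y).
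\end{equation}
We may assume $x\le h$, and we take $y=h$. The event in (ii) implies $Z_\varrho>h$ or $\varrho>h^2$. Both have probability at most $C(1+x)/h$.

\smallskip
(iii) Take $x=2\kappa$ and $y\ge1$, and let $\mathcal T=\{Z_\varrho>y\}$. By (\ref{ruin}), $\P(\mathcal T)\ge c/y$ and $\E\varrho\le Cy$. Also $\P(\mathcal T\,|\,\mathcal F_k)\le(Z_k+4\kappa)/y$ on $\{k<\varrho\}$, so that
\[
\E\Big[\one_{\mathcal T}\sum_{k<\varrho}\e^{-2Z_k}\Big]\le\frac Cy\,\E\sum_{k<\varrho}\e^{-M_k}.
\]
By strict convexity, $\E[\e^{-M_{k+1}}\,|\,\mathcal F_k]\ge(1+c)\e^{-M_k}$. As $\e^{-M_k}$ is bounded by a constant up to time $\varrho$, the last expectation is at most $C$.

By Markov's inequality there is $K_1$, independent of $y$, such that conditionally on $\mathcal T$, with probability at least $1/2$, both $\varrho\le K_1y^2$ and $\sum_{k<\varrho}\e^{-2Z_k}\le K_1$. Choose $y=\delta\sqrt n$ with $\delta<\theta$ and $K_1\delta^2\le1/2$. On this event $\varrho\le n/2$ and $Z_\varrho\in(y,y+\kappa]$. By (i), with conditional probability at least $c$ given $\mathcal F_\varrho$,
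\[
y/2\le Z_{\varrho+k}\le3\theta\sqrt n\quad(0\le k\le n),\qquad Z_{\varrho+k}\ge2\theta\sqrt n\quad(n/2\le k\le n).
\]
The terms with $\varrho\le k\le n$ then add at most $(n+1)\e^{-y}\le1$ to the sum, and (\ref{meander}) follows. \qed

\subsection{Positivity of the Lyapunov exponent and large deviations}\label{applyap}

We prove Theorem \ref{lyap}. Let $G_1,G_2,\dots$ be independent copies of a random matrix $G\in SL_2(\R)$ with $\E\log\|G\|<\infty$, and let $\gamma$ be their Lyapunov exponent. A \emph{contracting line} is a deterministic line, almost surely invariant under $G$, whose unit vectors satisfy $\E\log\|Gv\|<0$. We use the following classical facts.

\smallskip
\noindent{\bf (F1)} (Furstenberg, see \cite[Part A, Chapter II]{BL}.) If $\gamma=0$, all matrices in the support of the law of $G$ preserve a common probability measure on the projective line. The stabilizer of a probability measure is compact, unless the measure is carried by at most two points.

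\noindent{\bf (F2)} (Furstenberg and Kifer \cite{FK}.) If $G$ has a deterministic invariant line with unit vector $v$, then $\gamma=|\E\log\|Gv\||$. If $G$ has no contracting line, then $\int\E\log(\|Gv\|/\|v\|)\,d\nu(v)=\gamma$ for every stationary measure $\nu$ on the projective line.

\smallskip
In the last case, $n^{-1}\E\log\|G_n\cdots G_1v\|\to\gamma$ uniformly in unit vectors $v$. Indeed, for any sequence of starting points, the limit points of the Ces\`aro averages of the laws of the projective chain are stationary.

\medskip
\emph{Proof of (i).} Suppose that $\gamma(E)=0$, and consider the stabilizer of the measure given by (F1). Let $\omega,\omega'$ be two points of the support which are neither equal nor antipodal. By Lemma \ref{structure}(iii), the stabilizer contains $R((\omega-\omega')/2)$. This rotation preserves no line and no pair of lines, so the stabilizer is compact. It therefore preserves a positive definite quadratic form. Invariance under the rotation forces this form to be a multiple of the Euclidean one. This is impossible, since $\|T_k(E)\|=(1+r)/t>1$.

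\medskip
\emph{Proof of (ii).} The two coins in (R) show that the group generated by the transfer matrices contains some $D(x)$ with $x\ne0$. An invariant probability measure is thus carried by the coordinate axes. Every $g_k$ permutes the axes, so $R(E)$ must map an axis to an axis. Hence no such measure exists for $E\notin\frac\pi2\Z$, and (F1) applies.

\medskip
\emph{Proof of (iii).} If $g_0$ is deterministic up to sign, then near $E_0$ the transfer matrices equal a fixed hyperbolic matrix up to sign, and (\ref{ld}) follows from (\ref{Lambda}). We exclude this case and write $\gamma=\gamma(E_0)$.

Up to conjugation by a rotation, $T(\pm m,0;E_0+\epsilon)$ is a product of $m$ independent copies of $R(\pm\epsilon)G$, where $G=T_0(E_0)^{\pm1}$ has exponent $\gamma$. It is enough to study $R(\epsilon)G$ for both choices of $G$ and both signs of $\epsilon$. For small $\epsilon\ne0$ we construct deterministic matrices $P_\epsilon$ with $\|P_\epsilon\|\|P_\epsilon^{-1}\|\le\epsilon^{-2}$ such that
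\begin{equation}\label{zoom}
G^\epsilon:=P_\epsilon R(\epsilon)GP_\epsilon^{-1}\to G^0\quad(\epsilon\to0),\qquad\|G^\epsilon\|\le C\|G\|,
\end{equation}
where $G^0$ has exponent $\gamma$ and no contracting line. This magnification near an invariant line is in the spirit of Derrida and Hilhorst \cite{DH}.

If $G$ has no contracting line, take $P_\epsilon=1$. Otherwise, after a rotation of the basis and a change of sign,
\[
G=\mat\rho0\sigma{\rho^{-1}},\qquad\rho>0,\quad\E\log\rho=\gamma .
\]
If $\rho$ is not deterministic, take $P_\epsilon={\rm diag}(1,\epsilon)$. Then (\ref{zoom}) holds with
\[
G^0=\mat\rho\beta0{\rho^{-1}},\qquad\beta=-\rho^{-1}.
\]
If $\rho$ is deterministic, then $\sigma$ is not. Let $R(\varphi)(0,1)^T$ be the contracting eigenvector of $R(\epsilon)\,{\rm diag}(\rho,\rho^{-1})$, so that $\varphi=\epsilon/(1-\rho^2)+O(\epsilon^2)$. The upper right entry of $R(\epsilon-\varphi)GR(\varphi)$ equals $\sigma\sin(\epsilon-\varphi)\sin\varphi$. With $P_\epsilon={\rm diag}(1,\epsilon^2)R(-\varphi)$ we obtain a limit $G^0$ of the same form, now with $\beta=-\sigma\rho^2/(\rho^2-1)^2$.

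In both cases the first axis is invariant and expanding for $G^0$, so the exponent is $\gamma$. The lines spanned by $(y,1)^T$ are transformed by $y\mapsto\rho^2y+\rho\beta$. In both cases this random map has no deterministic fixed point. So $G^0$ has no contracting line.

We now use the usual passage to negative moments, as in \cite[Lemma 5.1]{CKM}. By (F2) there is $l$ with $\E\log\|G^0_l\cdots G_1^0v\|\ge2$ for all unit $v$. By dominated convergence, $\E\log\|G_l^\epsilon\cdots G_1^\epsilon v\|\ge1$ for all unit $v$ and all $|\epsilon|\le\epsilon_0$. The inequality $\e^{-x}\le1-x+x^2\e^{|x|}$ and (M) give $\E\|G_l^\epsilon\cdots G_1^\epsilon v\|^{-s}\le\e^{-s/2}$ for a small $s>0$. Iterating and undoing the conjugation, we find $\gamma'>0$ such that
\begin{equation}\label{vec}
\P\big(\|T(\pm m,0;E_0+\epsilon)v\|\le\epsilon^2\e^{\gamma'm}\big)\le C\e^{-cm},\qquad0<|\epsilon|\le\epsilon_0,
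\end{equation}
uniformly in unit vectors $v$. Since $A$ and $B$ are independent, Lemma \ref{onevector} gives (\ref{ld}) for $\epsilon\ne0$, with any $\alpha\le\gamma'/3$.

It remains to treat $\epsilon=0$. If $T_0(E_0)$ has no deterministic invariant line, then $P_\epsilon=1$ in both directions. In that case (\ref{vec}) holds at $\epsilon=0$ without the factor $\epsilon^2$, and we conclude as before.

If it has such a line, the transfer matrices are triangular in a fixed orthonormal basis. Cram\'er's theorem for the logarithms of the diagonal entries gives $\|AB^{-1}\|=\|T(m,-m;E_0)\|\ge\e^{1.8\gamma m}$. Submultiplicativity over blocks of large fixed length and Cram\'er's theorem give $\|A\|,\|B\|\le\e^{1.1\gamma m}$. These bounds hold outside an event of probability $C\e^{-cm}$. By (\ref{Lambda}), $\Lambda_0^m(E_0)\ge\e^{1.4\gamma m}/4$ there, which gives (\ref{ld}) for $\alpha\le\gamma$. \qed

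\end{document}
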